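# Dynamic similarity at the sonic point of a superfluid flowing past a penetrable obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Kwon and Shin indicate that vortex shedding from a penetrable obstacle is organized by a superfluid Reynolds number built on the width $D_{\rm eff}$ of the Mach-1 contour. We derive a similarity law of this kind from the Gross–Pitaevskii equation, for the stage that precedes vortex formation. We assume that the obstacle is much wider than the healing length and that the classical flow becomes sonic smoothly at its center. We prove that the nonlinear dynamics there converges to a Kadomtsev–Petviashvili equation in a parabolic waveguide. The size, strength and shape of the obstacle enter only through $R=\Delta D_{\rm eff}/(\hbar/m)$, where $\Delta$ is the peak excess of the flow speed over the local sound speed. The laminar flow loses energetic stability at $R=3\sqrt3/4$, and lift-carrying perturbations acquire negative energy at exactly three times this value. We also obtain $D_{\rm eff}$ in closed form and find that the critical velocity exceeds the sonic threshold by an amount proportional to the $2/3$ power of the ratio of healing length to obstacle width.

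## I. INTRODUCTION

Two flows are dynamically similar when they solve the same dimensionless equation. For viscous flow past a body, a rescaling of the Navier–Stokes equation leaves the Reynolds number as the only parameter. The Gross–Pitaevskii equation (GPE) has no such rescaling. It retains the Mach number, the ratio of the obstacle width $\sigma$ to the healing length $\xi$, and the ratio of the obstacle height $V_0$ to the chemical potential $\mu$.

Simulations of superfluid wakes nevertheless show similarity. For impenetrable obstacles, the shedding frequency [1] and the drag [2] collapse when plotted against a superfluid Reynolds number. Kwon and Shin [3] extended this to penetrable obstacles, $V_0<\mu$, using
$$\mathrm{Re}_s=\frac{(v_0-v_c)D_{\rm eff}}{\hbar/m}.$$
Here $v_0$ is the flow speed, $v_c$ the critical velocity, and $D_{\rm eff}$ the transverse width of the supersonic region. They found that lift oscillations set in at $\mathrm{Re}_s\approx2$, and that data for different $\sigma$ collapse onto one curve for each $V_0/\mu$. These results are empirical. They leave open why this combination appears, whether the width or the area of the supersonic region matters, and how different strengths are related.

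Analytical work has mostly concerned $v_c$, starting from the sonic criterion of Frisch, Pomeau and Rica [4]. Huynh *et al.* [5] evaluated it for a flat-topped penetrable barrier, neglecting quantum pressure. For impenetrable obstacles, subsonic stationary flows have been constructed rigorously [6], and supercritical stationary wakes have been found numerically [7]. The closest precursor of our analysis is that of Josserand, Pomeau and Rica [8] for a hard disk. They formally balanced quantum pressure against the confinement of sound in the supersonic layer, and obtained quantized Airy modes and a shift of $v_c$ proportional to $(\xi/\sigma)^{1/2}$. We use the same balance. Guided modes also set the Landau velocity of trapped condensates [9,10].

In this work, we treat a sonic point that lies inside the fluid, as it does for a smooth penetrable obstacle. The supersonic region then acts as a harmonic waveguide whose frequency is fixed by the curvature of the potential. We prove that the nonlinear dynamics in this waveguide depends on a single Reynolds number, and we determine its stability thresholds exactly. The results concern the region in which the rarefaction pulses that precede vortices are formed [11]. They do not describe the far wake.

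## II. METHOD

We study the two-dimensional GPE
$$
i\hbar\,\partial_t\psi=\Big(-\frac{\hbar^2}{2m}\nabla^2+V+g|\psi|^2-\mu-\frac{mv_0^2}{2}\Big)\psi . \tag{1}
$$
The flow is along $+x$, and $e^{-imv_0x/\hbar}\psi$ is periodic in a box whose sides are fixed multiples of $\sigma$. The potential is smooth, periodic and even in $x$ and $y$. The main example is the Gaussian $V_0\exp(-2r^2/\sigma^2)$, whose periodic images we neglect in explicit formulas. We let $\xi/\sigma\to0$ at fixed obstacle profile, where $\xi=\hbar/\sqrt{m\mu}$.

Write $\psi=\sqrt\rho\,e^{im\theta/\hbar}$, $\mathbf u=(u_1,u_2)=\nabla\theta$ and $c_s^2=g\rho/m$. Without quantum pressure, a steady flow obeys
$$
\nabla\cdot(\rho\mathbf u)=0,\qquad g\rho+V+\tfrac12m|\mathbf u|^2=\mu+\tfrac12mv_0^2. \tag{2}
$$

**Assumption S.** At some speed $v_0=v_*$, Eq. (2) has a smooth solution $(\rho_*>0,\theta_*)$, with $\theta_*$ odd in $x$ and even in $y$. Its Mach number is below one except at the origin, where the flow is along $+x$ and the Mach number has a nondegenerate maximum equal to one. The response coefficient $\chi=\partial(u_1-c_s)/\partial v_0$ at the origin, defined precisely in Appendix A, is positive.

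This assumption concerns one classical flow and does not involve $\hbar$. It is the interior counterpart of the expansion about the sonic point used in Ref. [8]. We have not proved it for the round Gaussian. For a ridge parallel to the flow, all results hold without it (Appendix D).

We denote the sound speed at the sonic point by $c_*$. Equation (2) gives $mc_*^2=\frac23(\mu-V_0+mv_*^2/2)$. We also define
$$
\Omega^2=-\frac{3V_{xx}(0)+V_{yy}(0)}{2m},\qquad
\delta=\frac12\Big(\frac{\hbar\Omega}{mc_*^2}\Big)^{2/3}. \tag{3}
$$
For the Gaussian, $\Omega^2=8V_0/m\sigma^2$. Our small parameter is $\delta\propto(\xi/\sigma)^{2/3}$, and we consider speeds
$$
v_0=v_*+\lambda c_*\delta/\chi \tag{4}
$$
with $\lambda>0$ fixed.

Calculations use *sonic units*, $m=g=c_*=\Omega=1$. In these units the box, $V$ and the sonic flow are independent of $\delta$, and $\hbar$ becomes $\varepsilon=(2\delta)^{3/2}$.

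Appendix A continues the sonic flow to the speed (4) as a polynomial in $\delta$. The resulting *laminar flow* $\psi_L=\sqrt{\rho_L}\,e^{i\theta_L/\varepsilon}$ solves the stationary GPE, in hydrodynamic form, up to $O(\delta^4)$. We define $D_{\rm eff}$ from its Mach-1 contour. This is the flow before shedding, which Ref. [3] estimates by a time-averaged irrotational field.

## III. RESULTS

### A. Effective diameter

Let $\alpha=c_s^2-|\mathbf u|^2$, and set $m=g=1$. Eliminating $\nabla\rho$ from Eq. (2) gives
$$
(\rho-u_1^2)\,\partial_xu_1-2u_1u_2\,\partial_yu_1+(\rho-u_2^2)\,\partial_yu_2=\mathbf u\cdot\nabla V .
$$
The component $u_1$ is even in both coordinates, and $u_2$ is odd in both. Differentiate in $x$ at the sonic point, where $\rho=u_1^2=c_*^2$, and use $\partial_x\partial_yu_2=\partial_y^2u_1$. This yields $c_*\partial_y^2u_1=V_{xx}$.

By Bernoulli's law, $\alpha=\mathrm{const}-V-\frac32|\mathbf u|^2$. Therefore
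$$
\alpha_{yy}(0)=-V_{yy}-3V_{xx}=2\Omega^2 . \tag{5}
$$
The transverse profile of the supersonic region is thus fixed by the curvature of the potential, without solving for the global flow.

At the speed (4), the excess velocity at the center is $\Delta=\chi(v_0-v_*)=\lambda c_*\delta$ to leading order. On $x=0$ we have $\alpha\simeq\Omega^2y^2-2c_*\Delta$, so
$$
D_{\rm eff}=\frac{2\sqrt{2c_*\Delta}}{\Omega}\,[1+O(\delta)] . \tag{6}
$$
For the Gaussian this is $D_{\rm eff}\simeq\sigma\sqrt{mc_*\Delta/V_0}$. We define $R=\lambda^{3/2}$. By Eqs. (3) and (6),
$$
R=\frac{\Delta\,D_{\rm eff}}{\hbar/m}\,[1+O(\delta)],
$$
so $R$ is the Reynolds number of the supersonic region.

### B. Dynamic similarity

In sonic units, introduce
$$
X=x/\delta,\qquad Y=y/\sqrt\delta,\qquad T=t .
$$
On bounded sets of $(X,Y)$, the laminar flow satisfies
$$
\alpha=\delta(Y^2-2\lambda)+O(\delta^2). \tag{7}
$$
Consider a disturbance that lowers the density by $\delta U(X,Y,T)$ and raises $u_1$ by the same amount. It is governed by
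$$
U_T+\Big(R^{2/3}-\frac{Y^2}{2}\Big)U_X+\frac32UU_X+U_{XXX}-\frac12\partial_X^{-1}U_{YY}=0 . \tag{8}
$$
This is the Kadomtsev–Petviashvili (KP-I) equation with a parabolic waveguide. In a uniform condensate, the KP-I limit is due to Jones and Roberts [12] and was proved by Chiron and Rousset [13].

We call a solution of Eq. (8) *regular* if it is continuous in $T$ with values in $\mathcal H^3$. Here $\mathcal H^s$ consists of the functions with $s$ square-integrable derivatives along $\partial_X$, $\partial_Y$ and $Y\partial_X$. Every initial profile in $\mathcal H^4$, of any amplitude, gives a regular solution on some time interval (Appendix B).

For a solution $\psi$ of the GPE, put $w=\psi/\psi_L$ and
$$
d(t)^2=\delta^{-7/2}\!\int\!\Big[(|\psi|^2-\rho_L+\delta U)^2+|\varepsilon\nabla w-i\delta Uw\,\hat{\mathbf x}|^2\Big]dx\,dy . \tag{9}
$$
The disturbance $\delta U$ has squared norm of order $\delta^{7/2}$. Thus $d$ measures the relative error in density and velocity over the whole box.

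**Theorem 1.** *Assume S, fix $R>0$, and let $U$ be a regular solution of Eq. (8) on $[0,T_0]$. If a family of smooth solutions of the GPE satisfies $d(0)\to0$ as $\delta\to0$, then $\sup_{0\le t\le T_0}d(t)\to0$.*

The proof is in Appendix B. The theorem holds on both sides of the critical velocity.

Equation (8) contains no parameter other than $R$. Two obstacles with equal $R$ therefore have the same limiting dynamics for the same rescaled initial disturbance, even if they differ in strength and shape as well as in size.

The theorem also identifies the relevant length. The streamwise curvature of $\alpha$ enters Eq. (7) only at order $\delta^2$, because the waves are much shorter than the supersonic region. The transverse width matters, while the streamwise extent, and hence the area, drops out.

### C. Critical velocity and loss of mirror symmetry

The linear modes of Eq. (8) are Hermite functions of $Y$ with $n=0,1,\dots$ nodes. Modes directed against the flow, with wave number of magnitude $q$, have energy
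$$
\frac{E_n(q)}{\hbar\Omega}=n+\frac12+q^3-R^{2/3}q .
$$
Each branch has a roton-like minimum, $n+\frac12-2R/(3\sqrt3)$, which reaches zero at
$$
R_n=\frac{3\sqrt3}{4}\,(2n+1). \tag{10}
$$

The first two of these values are sharp thresholds of the full GPE. Let $\mathcal Q$ be the second variation of the energy of Eq. (1). We call a stationary solution *laminar* if its density and velocity differ from those of $\psi_L$ by $o(\delta)$ uniformly.

**Theorem 2.** *Assume S and fix $R>0$. For sufficiently small $\delta$:*

*(i) If $R<R_0$, the GPE has an exact laminar stationary solution. It is a strict local minimum of the energy, up to the global phase.*

*(ii) If $R>R_0$, then $\mathcal Q$ takes negative values for every laminar stationary solution.*

*(iii) For $\psi_L$, and for every laminar stationary solution that is even in $y$, the restriction of $\mathcal Q$ to perturbations odd in $y$ is positive definite if $R<R_1=3R_0$. It takes negative values if $R>R_1$.*

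The proof is in Appendices C and D.

Stable, dissipationless flow therefore persists with a finite supersonic region. We take $v_c$ to be the end of the stable laminar branch, which is the threshold probed by imaginary-time propagation. Parts (i) and (ii) give
$$
v_c=v_*+\frac{3c_*}{2^{7/3}\chi}\Big(\frac{\hbar\Omega}{mc_*^2}\Big)^{2/3}[1+o(1)] . \tag{11}
$$
Equivalently, the peak Mach number at $v_c$ is $1+0.595\,(\hbar\Omega/mc_*^2)^{2/3}$ to this order, independently of $\chi$. The exponent $2/3$ differs from the hard-disk value $1/2$ [8] because the waveguide is parabolic rather than linear.

Since $\Delta\propto R^{2/3}$ and $D_{\rm eff}\propto R^{1/3}$, the Reynolds number of Ref. [3] satisfies
$$
\chi\,\mathrm{Re}_s\to R-R_0^{2/3}R^{1/3}. \tag{12}
$$
The right side increases monotonically for $R\ge R_0$. For a fixed profile, $\mathrm{Re}_s$ is thus a true similarity parameter in this limit. Across strengths and shapes, the invariant is $\chi\,\mathrm{Re}_s$.

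At linear order, only perturbations odd in $y$ produce lift. About a mirror-symmetric stationary flow they evolve independently and conserve $\mathcal Q$. By part (iii), they cannot grow below
$$
\chi\,\mathrm{Re}_s=\frac{3\sqrt3}{4}\big(3-3^{1/3}\big)\approx2.02 . \tag{13}
$$
Above this value they can have negative energy. This is a Landau instability, and it does not by itself imply exponential growth.

Equation (13) resembles the onset of lift at $\mathrm{Re}_s\approx2$ in Ref. [3], but we do not claim that the two are the same. That transition occurs in a wake that already contains vortices, and $\chi$ need not be close to one for a round obstacle.

### D. Transverse frequency and Strouhal number

Equation (8) has an exact symmetry. If $U$ is a solution and $\ddot\eta=-\eta$, then
$$
U\big(X-\dot\eta\,(Y-\eta/2),\;Y-\eta,\;T\big) \tag{14}
$$
is also a solution. To check this, substitute it into the $X$ derivative of Eq. (8). The terms in $U_{XY}$ cancel, and the coefficient $-Y^2/2$ becomes
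$$
-\tfrac12Y^2-\ddot\eta Y+\tfrac12\eta\ddot\eta=-\tfrac12(Y-\eta)^2 .
$$

Any disturbance can therefore swing across the stream at exactly the angular frequency $\Omega$, whatever its amplitude and whatever $R$. This is an analogue of the Kohn mode of a harmonic trap [14], although the obstacle is repulsive. The associated Strouhal number is
$$
\mathrm{St}_\perp=\frac{\Omega D_{\rm eff}}{2\pi v_0}\simeq\frac{c_*}{\pi v_*}\Big(\frac{R\,\hbar\Omega}{mc_*^2}\Big)^{1/3}.
$$
At fixed $R$ it scales as $(\xi/\sigma)^{1/3}$. The invariant form of a near-field frequency $f$ is thus $f/\Omega$, rather than $fD_{\rm eff}/v_0$. The frequency $\Omega$ belongs to waves inside the obstacle and should not be identified with the cluster-shedding frequency.

## IV. CONCLUSION AND OUTLOOK

Near the sonic point of a wide penetrable obstacle, the GPE reduces to an equation with one parameter, the Reynolds number of the supersonic region. This gives a derivation of the length and the dimensionless group proposed in Ref. [3]. It also extends the similarity across obstacle strengths and shapes, and supplies the exact thresholds $3\sqrt3/4$ and $9\sqrt3/4$.

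Three limitations remain. First, Assumption S is unproved for the round Gaussian. Second, Theorem 1 covers relative amplitudes of order $\delta$ and times of order $1/\Omega$, so it does not yield the Strouhal and drag curves of the developed wake. Third, the simulations of Ref. [3] are not in the asymptotic regime. Their main example, $V_0=0.9\mu$ and $\sigma=20\xi$, has $\delta\approx0.7$ if $v_*$ is estimated by the measured $v_c$. Doubling $\sigma$ at fixed $R$ reduces $D_{\rm eff}/\sigma$ by $2^{1/3}\approx1.26$ in our limit, whereas they report a factor of $1.6$ at the wake transition.

Wider obstacles of moderate height would allow a direct test. The simplest one needs only imaginary-time propagation: at the critical velocity, $\Delta D_{\rm eff}/(\hbar/m)$ should approach $1.30$, independently of the obstacle height.

## APPENDIX A: CONSTRUCTION OF THE LAMINAR FLOW

The appendices use sonic units. Unlabeled norms are $L^2$ norms, and $C$ and $\kappa$ are positive constants independent of $\delta$. With $B=\mu+v_0^2/2$, the GPE for a nonvanishing field reads $\mathcal C=\mathcal B=0$, where
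$$
\mathcal C=\rho_t+\nabla\cdot(\rho\mathbf u),\qquad
\mathcal B=\theta_t+\tfrac12|\mathbf u|^2+\rho+V-B-4\delta^3\frac{\nabla^2\sqrt\rho}{\sqrt\rho}. \tag{A1}
$$
Let $\mathsf A_*=\rho_*I-\mathbf u_*\otimes\mathbf u_*$. Its eigenvalues are $\alpha_*$ along the flow and $\rho_*$ across it.

**Lemma.** *For every smooth periodic vector field $\mathbf j$, the equation $\nabla\cdot(\mathsf A_*\nabla f)=\nabla\cdot\mathbf j$ has a smooth periodic solution, unique up to a constant.*

*Proof.* The form $\int\nabla f\cdot\mathsf A_*\nabla f$ controls the full gradient outside a small disk about the origin. Inside the disk it controls the derivative across streamlines. Integrating across streamlines from outside the disk shows that it also controls $\|f-\bar f\|^2$, where $\bar f$ is the mean. The Lax–Milgram theorem then gives a weak solution, unique up to a constant. It is smooth away from the origin by ellipticity.

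Near the origin, the Morse lemma gives $\alpha_*=a_1^2+a_2^2$ with independent gradients $\nabla a_i$. Let $\mathbf t$ and $\mathbf n$ be the unit tangent and normal to the streamlines. Up to a first-order term, the operator is $Z_0^2+Z_1^2+Z_2^2$, with $Z_0=\sqrt{\rho_*}\,\mathbf n\cdot\nabla$ and $Z_i=a_i\,\mathbf t\cdot\nabla$. At the origin, $[Z_0,Z_i]=(\mathbf n\cdot\nabla a_i)\,\mathbf t\cdot\nabla$, which is nonzero for some $i$.

Hörmander's theorem [15] states that such an operator has only smooth solutions for smooth data when the fields and their brackets span the tangent space. This completes the proof. ∎

Linearizing Eq. (2) in $v_0$ gives
$$
\rho'=v_*-\mathbf u_*\cdot\nabla\theta',\qquad
\nabla\cdot(\mathsf A_*\nabla\theta')=-v_*\nabla\cdot\mathbf u_*,
$$
with $\theta'-x$ periodic. The lemma provides $\theta'$, and we define $\chi=\theta'_x(0)-\rho'(0)/2$.

Now set
$$
(\rho_L,\theta_L)=(\rho_*,\theta_*)+\sum_{k=1}^3\delta^k(\rho_k,\theta_k),\qquad
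(\rho_1,\theta_1)=\frac{\lambda}{\chi}(\rho',\theta').
$$
At orders $k=2,3$, the equation $\mathcal B=0$ expresses $\rho_k$ as $-\mathbf u_*\cdot\nabla\theta_k$ plus known terms. The equation $\mathcal C=0$ then has the form solved by the lemma. Uniqueness preserves the reflection symmetries.

The residuals are $\mathcal B_L=O(\delta^4)$ and $\mathcal C_L=\nabla\cdot\mathbf j_L$ with $\mathbf j_L=O(\delta^4)$, together with all derivatives. Since $\alpha_L(0)=-2\lambda\delta+O(\delta^2)$, Eq. (7) follows from Eq. (5) and parity.

## APPENDIX B: PROOF OF DYNAMIC SIMILARITY

### 1. Regular solutions

The operator $\Lambda=1-\partial_X^2-\partial_Y^2-(Y\partial_X)^2$ is a harmonic oscillator at each $X$ wave number, and $\|\Lambda^{s/2}U\|$ is an equivalent norm on $\mathcal H^s$. The linear part of Eq. (8) is skew-adjoint and commutes with $\Lambda$.

Expand $\Lambda^2(UU_X)$ by the Leibniz rule. The term $U\partial_X\Lambda^2U$ is integrated by parts. Every other term contains a factor with at most two derivatives, which is bounded by the Sobolev inequality. Hence
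$$
\frac{d}{dT}\|\Lambda^2U\|^2\le C\|\Lambda^2U\|^3 .
$$
The same estimate holds after truncation by spectral projections of $\Lambda$. The usual compactness argument gives a local solution that is bounded in $\mathcal H^4$ and continuous in $\mathcal H^3$.

### 2. Approximate solution

Let $\Phi(X,Y,T)$ be smooth and compactly supported. Define $\psi_a$ by $\theta_a=\theta_L+\phi$ and $\rho_a=\rho_L+n$, where
$$
\phi=\delta^2\Phi,\qquad n=-\mathbf u_L\cdot\nabla\phi-\delta^2M,\qquad M=\Phi_T+\tfrac12\Phi_X^2+2\Phi_{XXX}.
$$
The following error terms are supported where $\Phi$ is, and keep their order under differentiation in $X$, $Y$ and $T$.

On this support, $u_1=1+O(\delta)$ and $u_2=O(\delta^{3/2})$ for the laminar flow, so $n=-\delta\Phi_X+O(\delta^2)$. The last term of $\mathcal B$ changes by $2\delta^2\Phi_{XXX}+O(\delta^3)$. Our choice of $M$ therefore gives $\mathcal B_a-\mathcal B_L=O(\delta^3)$.

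The mass flux changes by
$$
(\rho_LI-\mathbf u_L\otimes\mathbf u_L)\nabla\phi-\delta^2M\mathbf u_L+n\nabla\phi .
$$
By Eq. (7), its $x$ and $y$ components are
$$
\delta^2\big[(Y^2-2\lambda)\Phi_X-M-\Phi_X^2\big]+O(\delta^3),\qquad
\delta^{3/2}\Phi_Y+O(\delta^{5/2}).
$$
Adding $n_t$ to the divergence gives
$$
\mathcal C_a-\mathcal C_L=-2\delta\,\mathcal R[\Phi]+O(\delta^2), \tag{B1}
$$
$$
\mathcal R[\Phi]=\Phi_{XT}+\Big(\lambda-\frac{Y^2}{2}\Big)\Phi_{XX}+\frac32\Phi_X\Phi_{XX}+\Phi_{XXXX}-\frac12\Phi_{YY}.
$$
The equation $\mathcal R=0$ is Eq. (8) for $U=\Phi_X$.

### 3. Relative energy

We combine the modulated-energy method [16] with the factorization of Ref. [17]. In this subsection, $\rho$, $\mathbf u$, $\mathcal B$ and $\mathcal C$ refer to $\psi_a$. Put $z=\psi/\psi_a$, $N=|z|^2-1$ and $D_t=\partial_t+\mathbf u\cdot\nabla$. The GPE becomes
$$
i\varepsilon D_tz=G+\Big(\mathcal B-\frac{i\varepsilon\,\mathcal C}{2\rho}\Big)z,\qquad
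G=-\frac{\varepsilon^2}{2\rho}\nabla\cdot(\rho\nabla z)+\rho Nz .
$$
Define
$$
H=\int\rho h,\qquad h=\tfrac12\varepsilon^2|\nabla z|^2+\tfrac12\rho N^2 .
$$
Then $\dot H=\int(\rho D_th+\mathcal Ch)$. The variational derivative of $H$ with respect to $\bar z$ is $\rho G$, so the term $G$ does not contribute to $\dot H$. Using $D_t\rho=\mathcal C-\rho\nabla\cdot\mathbf u$ and $[D_t,\partial_i]=-(\partial_iu_j)\partial_j$, we obtain the exact identity
$$
\begin{aligned}
\dot H={}&-\int\rho\Big[\varepsilon^2\,\mathrm{Re}(\partial_i\bar z\,\partial_jz)\,\partial_iu_j+\tfrac12\rho N^2\,\nabla\cdot\mathbf u\Big]\\
&-\int\rho\Big[\mathcal CN+\varepsilon\,\mathrm{Im}(\bar z\nabla z)\cdot\nabla\mathcal B+\tfrac12\varepsilon^2\,\mathrm{Re}(\bar z\nabla z)\cdot\nabla\frac{\mathcal C}{\rho}\Big].
\end{aligned}
$$
It does not require $\psi$ to be free of vortices.

Let $W=|\nabla\mathcal B|+\varepsilon|\nabla(\mathcal C/\rho)|$. Since $|z|\le1+|N|$,
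$$
\dot H\le C\big(\|\nabla\mathbf u\|_\infty+\|W\|_\infty\big)H+C\big(\|\mathcal C\|+\|W\|\big)\sqrt H .
$$
The area element is $dx\,dy=\delta^{3/2}dX\,dY$. Subsection 2 therefore gives
$$
\|\nabla\mathbf u\|_\infty\le C+\|\Phi_{XX}\|_\infty+o(1),\qquad \|W\|_\infty=O(\delta^{3/2}),
$$
$$
\|W\|=O(\delta^{9/4}),\qquad \|\mathcal C\|=\delta^{7/4}\big(2\|\mathcal R[\Phi]\|+o(1)\big).
$$
Here and below, norms of $\Phi$, $U$ and $\mathcal R$ are taken in $(X,Y)$. Gronwall's inequality yields
$$
\delta^{-7/4}\sqrt{H(t)}\le C_1\Big(\delta^{-7/4}\sqrt{H(0)}+\int_0^{T_0}\|\mathcal R[\Phi]\|\,dT\Big)+o(1). \tag{B2}
$$
The constant $C_1$ depends on $\Phi$ only through $\sup|\Phi_{XX}|$.

To compare $H$ with $d$, put $w_a=\psi_a/\psi_L$ and $\mathbf e=\varepsilon\nabla w_a/w_a-i\delta U\hat{\mathbf x}$. The two expressions in Eq. (9) are
$$
\rho_aN+(n+\delta U),\qquad w_a\,\varepsilon\nabla z+w\,\mathbf e .
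$$
Both $\|n+\delta U\|$ and $\|\mathbf e\|$ are at most $\delta^{7/4}(\|U-\Phi_X\|+o(1))$. Moreover, $\|\mathbf e\|_\infty=O(\delta)$ and $|w|\le1+||w|^2-1|$. Each of $d$ and $\delta^{-7/4}\sqrt H$ is therefore bounded by a constant times the other, plus $C\|U-\Phi_X\|+o(1)$. With $d(0)\to0$, Eq. (B2) gives
$$
\limsup_{\delta\to0}\,\sup_td\le C_2\Big(\sup_T\|U-\Phi_X\|+\int_0^{T_0}\|\mathcal R[\Phi]\|\,dT\Big), \tag{B3}
$$
where $C_2$ again depends on $\Phi$ only through $\sup|\Phi_{XX}|$.

### 4. Choice of $\Phi$

Let $\Pi$ remove the $X$ wave numbers $|q|<q_0$, and first take $\Phi=\partial_X^{-1}\Pi U$. Since $\Pi$ commutes with the linear part of Eq. (8),
$$
\mathcal R[\Phi]=\tfrac32\big[\Pi U\,\Pi U_X-\Pi(UU_X)\big].
$$
As $q_0\to0$, both this and $U-\Phi_X$ tend to zero in $L^2$, uniformly in $T$. Also, $\|\Phi_{XX}\|_\infty\le C\|U\|_{\mathcal H^3}$.

For fixed $q_0$, we have $\Phi\in\mathcal H^3$, and Eq. (8) gives $\Phi_T\in L^2$. Multiply $\Phi$ by a cutoff $\zeta(X/k^3)\zeta(Y/k)$. The resulting errors vanish as $k\to\infty$, including those containing $Y^2$, since $Y^2$ times an $X$ derivative of the cutoff is $O(1/k)$.

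Finally, mollify in space and time. This gives admissible functions $\Phi$ for which the right side of Eq. (B3) is arbitrarily small while $C_2$ stays bounded. Theorem 1 follows. ∎

## APPENDIX C: STABILITY THRESHOLDS

The energy is $\mathcal E=\int[\frac12\varepsilon^2|\nabla\psi|^2+(V-B)|\psi|^2+\frac12|\psi|^4]$. Write $\psi=\psi_Lfe^{ib/\varepsilon}$ with $f=1+A/2$, and drop the subscript on $\rho_L$, $\mathbf u_L$ and $\alpha_L$. Integration by parts gives
$$
\mathcal E[\psi]-\mathcal E[\psi_L]=\int\rho\Big[\frac{\varepsilon^2}{2}|\nabla f|^2+\frac{f^2}{2}|\nabla b|^2+(f^2-1)(\mathbf u\cdot\nabla b+\mathcal B_L)+\frac\rho2(f^2-1)^2\Big]+\int\mathbf j_L\cdot\nabla b . \tag{C1}
$$
The residuals vanish for an exact solution. Omitting them, the quadratic part is
$$
2\mathcal Q=\int\rho\big[2\delta^3|\nabla A|^2+|\mathbf p|^2+\alpha A^2\big],\qquad \mathbf p=\nabla b+A\mathbf u. \tag{C2}
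$$

Let $\nu_0$ be the infimum of $2\mathcal Q/(\delta\int\rho A^2)$ over all perturbations, and let $\nu_1$ be the infimum over those odd in $y$. We show that
$$
\nu_n\to2(\lambda_n-\lambda),\qquad
2\lambda_n=\min_{q>0}\Big(2q^2+\frac{2n+1}{q}\Big)=2R_n^{2/3}. \tag{C3}
$$

### 1. Upper bound

Take $b=\delta\Phi(X,Y)$ with $\Phi$ smooth and compactly supported, and $A=-b_x/u_1$. Then $p_1=0$ and $p_2=\sqrt\delta\,\Phi_Y+O(\delta^{3/2})$. The quotient tends to
$$
\frac{\int\big[2\Phi_{XX}^2+\Phi_Y^2+(Y^2-2\lambda)\Phi_X^2\big]}{\int\Phi_X^2}.
$$
Choose $\Phi=Y^ne^{-qY^2/2}\cos qX$, multiplied by a wide cutoff. The quotient approaches $2q^2+(2n+1)/q-2\lambda$, which proves the upper bound in Eq. (C3).

### 2. Lower bound

Normalize $\int\rho A^2=1$. By the upper bound, we may assume $\mathcal Q\le C\delta$. Assumption S gives $\alpha\ge\kappa r^2-C\delta$, where $r$ is the distance from the origin. Hence
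$$
\delta^3\|\nabla A\|^2+\|\mathbf p\|^2+\|rA\|^2\le C\delta. \tag{C4}
$$

Let $\zeta$ be a radial cutoff that equals one for $r\le\delta^{1/4}$ and zero for $r\ge2\delta^{1/4}$, with $|\nabla\zeta|\le C\delta^{-1/4}$. By Eq. (C4), the norm of $A$ on $r\ge\delta^{1/4}$ is $O(\delta^{1/4})$. In that region $\alpha\ge0$. On the support of $\zeta$,
$$
\rho,\;u_1=1+o(1),\qquad |u_2|\le Cr^2,\qquad \alpha\ge(1-o(1))y^2-2\lambda\delta-o(\delta).
$$

Define
$$
\tilde A=\zeta A,\qquad F=-\zeta b_x,\qquad P=\delta^{-1/2}\zeta b_y .
$$
Equation (C4) gives $\|\tilde A\|\to1$, $\|F-\tilde A\|\to0$ and $\|P-\delta^{-1/2}\zeta p_2\|=O(\delta^{1/4})$. With norms taken in $dx\,dy$, it follows that
$$
2\mathcal Q/\delta+2\lambda\ge2\|\tilde A_X\|^2+\|Y\tilde A\|^2+\|P\|^2-o(1). \tag{C5}
$$

Equality of the mixed derivatives of $b$ gives
$$
F_Y=-P_X+E,\qquad E=\sqrt\delta\,(\zeta_xb_y-\zeta_yb_x).
$$
The gradient of $\zeta$ is supported where $\|\nabla b\|=O(\delta^{1/4})$, so $\|E\|=O(\sqrt\delta)$.

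Fix a large $K$ and take the Fourier transform in $X$, with wave number $q$. The Cauchy–Schwarz inequality gives
$$
|\hat F_Y|^2\le(q^2+K^{-1})\big(|\hat P|^2+K|\hat E|^2\big).
$$
In Eq. (C5), reduce the weights $q^2$ and $Y^2$ to $\min(q^2,K)$ and $\min(Y^2,K)$. They are now bounded, so $\tilde A$ may be replaced by $F$ with an error $o(1)$. Therefore
$$
\liminf_{\delta\to0}\,(\nu_n+2\lambda)\ge\inf_q\big[2\min(q^2,K)+e_{n,K}(q)\big].
$$
Here $e_{n,K}(q)$ is the bottom of the spectrum of
$$
-(q^2+K^{-1})^{-1}\partial_Y^2+\min(Y^2,K),
$$
on all functions for $n=0$ and on odd functions for $n=1$.

As $K\to\infty$, $e_{n,K}(q)$ increases to the oscillator eigenvalue $(2n+1)/|q|$. For $q^2\ge\lambda_n$ and large $K$, the bracket is already at least $2\lambda_n$. On the remaining compact interval, monotone convergence of continuous functions implies convergence of their minima. This proves Eq. (C3).

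### 3. Consequences

If $\lambda<\lambda_n$, then $\mathcal Q\ge\kappa\delta\|A\|^2$ in the corresponding class of perturbations. Since $\alpha\ge-C\delta$, Eq. (C2) also gives $\varepsilon^2\|\nabla A\|^2+\|\mathbf p\|^2\le C\mathcal Q$. Hence
$$
\mathcal Q\ge\kappa\delta\big(\|A\|^2+\|\nabla b\|^2+\varepsilon^2\|\nabla A\|^2\big). \tag{C6}
$$

A uniform $o(\delta)$ change of $\rho$ and $\mathbf u$ changes $\mathcal Q$ by $o(\delta)$ times the expression in parentheses. This preserves Eq. (C6). It also preserves the negativity of the trial functions for $\lambda>\lambda_n$, because that expression is $O(\|A\|^2)$ for them. Parts (ii) and (iii) of Theorem 2 follow. ∎

## APPENDIX D: EXACT STATIONARY FLOWS AND EXTENSION TO A RIDGE

### 1. Existence for $R<R_0$

The Euler–Lagrange equations of Eq. (C1) are
$$
-2\delta^3\nabla\cdot(\rho\nabla A)+\rho^2A+\rho\,\mathbf u\cdot\nabla b=S_1,\qquad
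-\nabla\cdot(\rho\nabla b+\rho A\mathbf u)=\nabla\cdot\mathbf S_2 . \tag{D1}
$$
The sources consist of $O(\delta^4)$ terms that are affine in $A$, together with quadratic and cubic polynomials in $(A,\nabla b)$. All coefficients are smooth, with uniform bounds.

Use the norm $\|F\|_\varepsilon=\sum_{|\beta|\le2}\varepsilon^{|\beta|}\|\partial^\beta F\|$. The two-dimensional Sobolev inequality gives
$$
\|F\|_\infty\le C\varepsilon^{-1}\|F\|_\varepsilon,\qquad
\|FG\|_\varepsilon\le C\varepsilon^{-1}\|F\|_\varepsilon\|G\|_\varepsilon .
$$

For given sources and $b$ of zero mean, Eq. (C6) gives a unique solution of Eq. (D1), with $\|(A,\nabla b)\|\le C\delta^{-1}\|(S_1,\mathbf S_2)\|$. The first equation then bounds $\varepsilon^2\nabla^2A$, and hence $\|A\|_\varepsilon$. Applying $(\varepsilon\partial)^\beta$ to the second equation and testing with $(\varepsilon\partial)^\beta b$ bounds $\|\nabla b\|_\varepsilon$. Thus
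$$
\|(A,\nabla b)\|_\varepsilon\le C\delta^{-1}\|(S_1,\mathbf S_2)\|_\varepsilon .
$$

The iteration of Eq. (D1) therefore maps a ball of radius $O(\delta^3)$ into itself, with Lipschitz constant $O(\delta^{-1}\varepsilon^{-1}\delta^3)=O(\delta^{1/2})$. Its fixed point is an exact stationary solution, smooth by elliptic regularity. It satisfies $\|(A,\nabla b)\|_\infty=O(\delta^{3/2})$, so it is laminar. By Eq. (C6), its second variation is positive definite modulo the global phase. This proves part (i) of Theorem 2. ∎

### 2. A ridge parallel to the flow

Let $V=V(y)$ be smooth and even, with a unique, nondegenerate global maximum $V_0<\mu$ at $y=0$. The laminar flow is explicit:
$$
\theta_L=v_0x,\qquad
\rho_L=\mu-V+4\delta^3\frac{\partial_y^2\sqrt{\mu-V}}{\sqrt{\mu-V}} .
$$
It has $\mathcal C_L=0$ and $\mathcal B_L=O(\delta^6)$. In physical units, $v_*=c_*=\sqrt{(\mu-V_0)/m}$, $\Omega^2=-V_{yy}(0)/2m$ and $\chi=1$.

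Appendix A is not needed, and Appendix B and the existence proof above are unchanged. In Appendix C, replace $r$ by $|y|$ and the Fourier integral in $X$ by a Fourier series. Restricting $q$ to a discrete set can only raise the lower bound. Theorems 1 and 2 thus hold for the ridge without Assumption S, and the antisymmetric threshold is $\mathrm{Re}_s\to\frac{3\sqrt3}{4}(3-3^{1/3})$.
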